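\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\qs}{\mathbb{Q}}
\newcommand{\vide}{\varnothing}
\newcommand{\pos}[1]{\left[#1\right]_{>}}

\begin{document}

\title{A short enumeration of greedy Tamari intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tamari posets --- Constellations --- Enumeration --- Functional equations}
\subjclass[2020]{Primary 05A15 -- Secondary 06A07}

\begin{abstract}
Bousquet-M\'elou and Chapoton found a product formula for the number of intervals in the greedy $m$-Tamari poset, and observed that it also counts planar $(m+1)$-constellations. We give a short, self-contained proof of this formula, for all $m$.

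We let paths start at any height, and cut an interval at the first up step that its two paths share. This gives a single quadratic equation, whose solution is checked in a few lines. The same cut keeps track of the ascents of the upper path. We deduce the conjecture of Bousquet-M\'elou and Chapoton relating these ascents to face degrees in constellations, which Biane and Fang proved for $m=1$.
\end{abstract}

\maketitle

\section{Introduction}

Since Chapoton counted the intervals of the Tamari lattice~\cite{ch06}, several related posets have turned out to have as many intervals as there are planar maps of some kind; see for instance~\cite{BB,BMC}. The purpose of this paper is to give a simple proof of one result of this type, which concerns the \emph{greedy $m$-Tamari posets} of Dermenjian~\cite{Der}.

Throughout, $m\ge 1$ is fixed. We read a word on $\{0,1\}$ as a lattice path, in which the letter $1$ (an \emph{up step}) increases the height by $m$ and the letter $0$ (a \emph{down step}) decreases it by $1$. The \emph{size} of a word is its number of up steps. A \emph{Dyck path} is a word that ends at its starting height and never goes below it, and $\mathcal D_{m,n}$ is the set of Dyck paths of size $n$.

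Suppose that an up step of a word is preceded by a down step, and let $d$ be the longest Dyck factor that begins with this up step. The \emph{move} at this up step replaces the factor $0d$ by $d0$. The \emph{greedy order} is defined by $v\le w$ if $w$ is obtained from $v$ by a sequence of moves, possibly empty. An \emph{interval} is a pair $[v,w]$ with $v\le w$. The following is the main result of~\cite{BMC}.

\begin{theorem}[Bousquet-M\'elou and Chapoton]\label{thm:main}
For $m,n\ge1$, the greedy order on $\mathcal D_{m,n}$ has
\begin{equation}\label{eq:formula}
\frac{(m+2)(m+1)^{n-1}}{(mn+1)(mn+2)}\binom{(m+1)n}{n}
\end{equation}
intervals, as many as there are $(m+1)$-constellations with $n$ polygons.
\end{theorem}

Here an \emph{$(m+1)$-constellation} is a planar map with a distinguished edge, whose faces are properly coloured in black and white. The black faces, or \emph{polygons}, have degree $m+1$, and the white degrees are divisible by $m+1$. The white face incident to the distinguished edge is the \emph{root face}. Bousquet-M\'elou and Schaeffer~\cite{BMS} proved that~\eqref{eq:formula} is the number of $(m+1)$-constellations with $n$ polygons, so the task is to count intervals. The first values are $1,3,12,56$ for $m=1$, and $1,6,54,594$ for $m=2$.

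The proof in~\cite{BMC} builds free monoids of paths and of intervals, and derives a system of $m+1$ equations in which the catalytic parameter is the final descent of $w$. The solution of this system is guessed, in terms of double binomial sums, and then verified. Biane and Fang~\cite{BF} recently gave a combinatorial proof for $m=1$, by matching a decomposition of intervals with Tutte's decomposition of bipartite maps. They leave the extension to $m\ge2$ open.

Our catalytic parameter is instead the height at which the paths start. In Section~\ref{sec:order} we describe the greedy order by inequalities between heights. In Section~\ref{sec:dec} this gives a decomposition of intervals, and an equation that is quadratic for every $m$. We solve it in Section~\ref{sec:sol}. These three sections prove~\eqref{eq:formula} using no outside result other than Lagrange inversion. The closest antecedent of our equation is one obtained by Burcroff, Lee and Mou~\cite{BLM} for \emph{ordinary} $m$-Tamari intervals, from a bijection with trees. We compare the two in Section~\ref{sec:final}.

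Section~\ref{sec:asc} is not needed for Theorem~\ref{thm:main}. It shows that the same decomposition proves, at little extra cost, the following statement, which is Conjecture~6.1 of~\cite{BMC}. The case $m=1$ is due to Biane and Fang~\cite{BF}. An \emph{ascent} is a maximal run of up steps.

\begin{theorem}\label{thm:asc}
Let $\ell\ge1$, and let $\lambda$ be a finite multiset of positive integers. The following two sets have the same cardinality:
\begin{itemize}
\item greedy intervals $[v,w]$ of Dyck paths in which the first ascent of $w$ has length $\ell$, and the lengths of its other ascents form $\lambda$;
\item $(m+1)$-constellations in which the root face has degree $(m+1)\ell$, and the degrees of the other white faces, divided by $m+1$, form $\lambda$.
\end{itemize}
\end{theorem}

\section{Paths, heights and the greedy order}\label{sec:order}

A \emph{path of depth $k\ge 0$} is a word that, drawn from height $k$, reaches height $0$ for the first time at its endpoint. Equivalently, it ends at height $0$ and all its up steps start at positive heights. From now on, ``path'' means a path of some depth, drawn in this way. The only path of depth $0$ is the empty word $\vide$. Moves preserve depth and size, and we order paths by moves as above. The paths of depth $1$ are the words $u0$ with $u$ a Dyck path, and no move involves the last step. So $\mathcal D_{m,n}$ is isomorphic to the poset of paths of depth $1$ and size $n$.

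Number the up steps of a path $v$ from left to right, and let $h_i(v)$ be the height at which the $i$th one starts. These heights, together with the depth, determine $v$. We say that $i$ \emph{carries} $j$ in $v$ if
\[
i\le j\qquad\text{and}\qquad h_r(v)\ge h_i(v)\quad\text{for all } i\le r\le j.
\]
This relation is reflexive and transitive. The steps carried by $i$ are exactly the up steps of the longest Dyck factor beginning with step $i$. Hence \emph{the move at $i$ lifts by $1$ the up steps carried by $i$, and does not change the other heights.}

For two paths $v,w$ of the same depth and size, we call $\delta_i=h_i(w)-h_i(v)$ the \emph{gap} at $i$.

\begin{lemma}\label{lem:order}
We have $v\le w$ if and only if
\begin{equation}\label{eq:crit}
0\le\delta_i\le\delta_j\qquad\text{whenever $i$ carries $j$ in $v$.}
\end{equation}
\end{lemma}

\begin{proof}
Condition~\eqref{eq:crit} holds when $w=v$. Let us show that it survives a move in $w$. Let $i$ carry $j$ in $v$. For $i\le r\le j$ we have $h_r(v)\ge h_i(v)$ and $\delta_r\ge\delta_i$, so $h_r(w)\ge h_i(w)$. Thus $i$ also carries $j$ in $w$. By transitivity, a move in $w$ that lifts $i$ also lifts $j$, and~\eqref{eq:crit} is preserved.

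Conversely, assume~\eqref{eq:crit}, and argue by induction on the sum of the gaps. If this sum is zero, then $v=w$. Otherwise, let $q$ be the first index with $\delta_q>0$. The run of down steps just before step $q$ is longer in $v$ than in $w$, so we can perform the move at $q$ in $v$. It lifts some steps $q,\dots,e$ and produces a path $v'$. It suffices to check~\eqref{eq:crit} for the gaps $\delta'_i$ of the pair $(v',w)$.

These gaps are nonnegative, since $\delta_r\ge\delta_q\ge1$ for $q\le r\le e$. Let $i$ carry $j$ in $v'$. If $i<q$, then $\delta'_i=0\le\delta'_j$. Suppose that $i\ge q$. Step $e+1$, if it exists, starts lower than each of $q,\dots,e$ in $v$, hence also in $v'$. So the move has lifted either all of the steps $i,\dots,j$ or none of them. Therefore $i$ carries $j$ in $v$, and $\delta'_j-\delta'_i=\delta_j-\delta_i\ge0$.
\end{proof}

\begin{example}
Take $m=1$ and $v=1010100$, with heights $(1,1,1)$. Each up step carries all later ones, so the gaps must be nondecreasing. Among the five paths of depth $1$ and size $3$, only $1100100$, with heights $(1,2,1)$, fails this test.
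\end{example}

\noindent{\bf Remark.} Descriptions by inequalities, in terms of lengths of factors rather than heights, were used for the ordinary order in~\cite[Prop.~5]{BMFPR} and adapted to the greedy order in~\cite[Sec.~4]{Der}. Performing moves from left to right, as we did above, is also the principle of the canonical chains of~\cite{BF}.

\section{A decomposition of intervals}\label{sec:dec}

We now derive our functional equation. Call an interval $[v,w]$ \emph{pinned} if $v$ is empty or begins with an up step. Let $M$ be the generating function of all intervals of paths, and $A$ that of pinned intervals, where $t$ records the size and $z$ the depth. The series we want, which counts the intervals of $\mathcal D_{m,n}$ for $n\ge1$, is
\[
I=[z^1]M-1 .
\]
For a Laurent series $F$ in $z$, let $\pos{F}$ be the sum of its terms with a positive exponent of $z$.

\begin{prop}\label{prop:eq}
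The pair $(M,A)$ is the only solution in $\qs[[t,z]]$ of
\begin{equation}\label{eq:sys}
M=A+zMA,\qquad A=1+t\pos{z^{-m}M}.
\end{equation}
\end{prop}

The first equation expresses the following lemma.

\begin{lemma}\label{lem:cut}
The map
\[
\big([v',w'],[v'',w'']\big)\ \longmapsto\ [\,0\,v'v'',\ w'\,0\,w''\,]
\]
is a bijection from pairs made of an arbitrary interval and a pinned interval onto intervals that are not pinned.
\end{lemma}

\begin{proof}
No move involves an initial up step, so the two paths of a non-empty pinned interval both begin with $1$.

Let $v',w'$ be any two paths of the same depth and size. Let $v'',w''$ be two paths of the same depth $c$ and of the same size, both empty or both beginning with $1$. Then $v=0v'v''$ and $w=w'0w''$ are paths of the same depth and size. Their gaps are those of $(v',w')$, each increased by $1$, followed by those of $(v'',w'')$, the first of which is $0$. In $v$, no up step of $v'$ carries an up step of $v''$, because those of $v'$ start above $c$ while the first one of $v''$ starts at $c$. Lemma~\ref{lem:order} therefore gives
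\begin{equation}\label{eq:iff}
v'\le w'\ \text{ and }\ v''\le w''
\quad\Longleftrightarrow\quad
v\le w\ \text{ and all up steps of $v'$ have a positive gap in $(v,w)$}.
\end{equation}
So the map is well defined. It is injective, since $v''$ and $w''$ begin at the first up step of gap $0$, and are empty if there is no such step.

Now let $[v,w]$ be an interval in which $v$ begins with $0$. Cut both paths just before the first up step $r$ of gap $0$, or at their ends if there is no such step. The two cuts are at the same height $c$, and the two prefixes have the same positive length. We claim that in $v$ all up steps before the cut start above $c$. This is clear if the cut is at the end. Otherwise, the last $i<r$ such that $h_i(v)\le c$ would carry $r$, contradicting $\delta_i>0=\delta_r$.

Hence the prefix of $v$ is $0v'$, where $v'$ is a path translated upwards by $c$. In $w$, the same up steps start above $c+1$. So the prefix of $w$, which ends at height $c$, is $w'0$, where $w'$ is a path translated upwards by $c+1$. The two suffixes $v'',w''$ are paths of depth $c$, both empty or both beginning with $1$. By~\eqref{eq:iff}, $[v',w']$ and $[v'',w'']$ are intervals, and the map is onto.
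\end{proof}

\begin{example}
For $m=1$, the paths $v=0\cdot10100\cdot100$ and $w=11000\cdot0\cdot100$ have depth $3$ and gaps $(1,2,0)$. The interval $[v,w]$ splits into $[10100,11000]$ and $[100,100]$.
\end{example}

\begin{proof}[Proof of Proposition~\ref{prop:eq}]
In Lemma~\ref{lem:cut}, sizes add up, and depths add up with an extra $1$. Thus $M-A=zMA$. Next, for $k\ge1$, the word $1v$ is a path of depth $k$ if and only if $v$ is a path of depth $k+m$, and the moves of $1v$ are those of $v$. So the pinned intervals of depth $k\ge 1$ are the $[1v,1w]$, where $[v,w]$ is an interval of depth $k+m$. This is the second equation.

Finally, the second equation determines $A$ modulo $t^{n+1}$ from $M$ modulo $t^n$, and then $M=A/(1-zA)$ is known modulo $t^{n+1}$. Uniqueness follows by induction on $n$.
\end{proof}

\section{Solving the equation}\label{sec:sol}

Define series $T,Y\in\qs[[t]]$ and $S\in\qs[[t,z]]$ by
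\[
T=1+(m+1)Y,\qquad Y=tT^{m+1},\qquad S=z(1+TS)(1+YS).
\]

\begin{theorem}\label{thm:series}
The generating functions $M$ and $I$ are given by
\[
1+zM=\frac{1+TS}{(1+YS)^{m+1}}\qquad\text{and}\qquad I=Y-\binom{m+1}{2}Y^2 .
\]
\end{theorem}

\begin{proof}
Let $H=(1+TS)/(1+YS)^{m+1}$. From $S=z+(T+Y)z^2+O(z^3)$ and $T=1+(m+1)Y$ we get
\begin{align}
H&=1+S+\left(\tbinom{m+2}{2}Y^2-(m+1)TY\right)S^2+O(S^3)\notag\\
&=1+z+\left(1+Y-\tbinom{m+1}{2}Y^2\right)z^2+O(z^3).\label{eq:exp}
\end{align}
Hence it suffices to prove that $1+zM=H$.

We compute with Laurent series in $z$ over the field $\qs((t))$. Put $\bar S=1/(TYS)$ and $\varphi(s)=(1+Ys)^{m+2}/s$. Substituting $1/z=(1+TS)(1+YS)/S$, and using $Y=tT^{m+1}$ in the last equality, we find
\[
\frac1z=T+Y+TY(S+\bar S),\qquad
\frac1{zH}=\varphi(S),\qquad
\frac{tH}{z^{m+1}}=\frac{t(1+TS)^{m+2}}{S^{m+1}}=\varphi(\bar S).
\]
Now $\varphi$ is a Laurent polynomial, and $S\bar S$ does not depend on $z$. So the symmetric expression $\varphi(S)+\varphi(\bar S)$ is a polynomial in $S+\bar S$ over $\qs((t))$, that is, a polynomial in $1/z$. Consequently,
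\begin{equation}\label{eq:key}
\pos{\frac1{zH}+\frac{tH}{z^{m+1}}}=0 .
\end{equation}

Set $M^*=(H-1)/z$ and $A^*=M^*/H=1/z-1/(zH)$. By~\eqref{eq:exp}, both lie in $\qs[[t,z]]$ and equal $1$ at $z=0$. We have $M^*=HA^*=A^*+zM^*A^*$, and~\eqref{eq:key} gives
\[
A^*-1=-\pos{\frac1{zH}}=t\pos{\frac{H}{z^{m+1}}}=t\pos{z^{-m}M^*}.
\]
Thus $(M^*,A^*)$ solves~\eqref{eq:sys}, and $M^*=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $Y=t(1+(m+1)Y)^{m+1}$, Lagrange inversion gives
\begin{align*}
[t^n]I&=\frac1n\,[y^{n-1}]\,\big(1-m(m+1)y\big)\big(1+(m+1)y\big)^{(m+1)n}\\
&=\frac{(m+1)^{n-1}}{n}\binom{(m+1)n}{n-1}\left(1-\frac{m(n-1)}{mn+2}\right).
\end{align*}
The last factor is $\frac{m+2}{mn+2}$, and $\frac1n\binom{(m+1)n}{n-1}=\frac1{mn+1}\binom{(m+1)n}{n}$. This is~\eqref{eq:formula}, which counts constellations by~\cite{BMS}.
\end{proof}

\noindent{\bf Remark.} The form of $H$ is easy to predict. Equation~\eqref{eq:key} makes $1/(zH)$ and $tH/z^{m+1}$ the two roots of a quadratic equation with coefficients polynomial in $1/z$. The Zhukovsky substitution $1/z=(1+TS)(1+YS)/S$ is the standard tool for such equations in map enumeration, and it exchanges the roots through $S\mapsto\bar S$; see~\cite[Ch.~3]{Eyn}. Here the product of the roots is $t/z^{m+2}$, so one tries giving the factor $(1+YS)^{m+2}$ to one root and $(1+TS)^{m+2}$ to the other. The two relations between $T$ and $Y$ are then forced.

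\section{Ascents and constellations}\label{sec:asc}

In this section we prove Theorem~\ref{thm:asc}. Let $x,p_1,p_2,\dots$ be indeterminates, and set $p_0=1$. We use two operators on series whose coefficients are polynomials in $x$. They are linear over series that do not involve $x$, and are defined by
\[
\pi x^\ell=p_\ell,\qquad \Omega x^\ell=\sum_{j=1}^{\ell}p_j\,x^{\ell-j}\qquad(\ell\ge0).
\]
Give a constellation the weight $t$ per polygon, $x^\ell$ if its root face has degree $(m+1)\ell$, and $p_j$ for every other white face of degree $(m+1)j$. Let $C$ be $1$ plus the total weight of all $(m+1)$-constellations. We rely on the following equation of Fang~\cite[Thm.~4.1]{Fang}:
\begin{equation}\label{eq:fang}
C=1+xt\,L^{m+1}(1),\qquad\text{where } Lf=Cf+\Omega f .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:asc}]
We refine $M$ and $A$ as follows. If $w=1^\ell u$, where $\ell\ge0$ and $u$ does not begin with $1$, the interval $[v,w]$ receives an extra weight $x^\ell$, and a weight $p_j$ for each ascent of length $j$ in $u$. We must show that $[z^1]M=C$.

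In Lemma~\ref{lem:cut}, the upper path $w'0w''$ has the same initial run of up steps as $w'$. Its other ascents are the other ascents of $w'$ and all ascents of $w''$. Moreover, passing from $w$ to $1w$ increases $\ell$ by $1$. So~\eqref{eq:sys} becomes
\begin{equation}\label{eq:sys2}
M=A+zM\cdot\pi A,\qquad A=1+xt\pos{z^{-m}M},
\end{equation}
and as before this system has only one solution.

Let us build a solution from $C$. Put $N_k=L^k(1)$ for $k\ge0$, and put $B_0=1$ and $B_k=xtN_{k+m}$ for $k\ge1$. We claim that
\[
LB_k=B_{k+1}+\pi B_k\qquad\text{for all }k\ge0 .
\]
For $k=0$ this is~\eqref{eq:fang}, since $L(1)=C$. For $k\ge1$ it follows from the identity $L(xf)=xLf+\pi(xf)$, which is clear on monomials. Applying $L$ repeatedly to $N_0=B_0$, we obtain
\[
N_k=B_k+\sum_{i=0}^{k-1}N_{k-1-i}\cdot\pi B_i .
\]
This relation and the definition of $B_k$ say that $\sum_k N_kz^k$ and $\sum_k B_kz^k$ solve~\eqref{eq:sys2}. Hence $[z^1]M=N_1=C$.
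\end{proof}

\section{Final comments}\label{sec:final}

\subsection{Leafy trees}
With $H=1+zM=\sum_j H_jz^j$, the system~\eqref{eq:sys} can be written as
\[
tH^2-\Big(z^m(1-z)+t\sum_{j=0}^{m+1}H_jz^j\Big)H+z^m=0 .
\]
If the sum is stopped at $j=m$, this is the equation of Burcroff, Lee and Mou~\cite{BLM} for ordinary $m$-Tamari intervals. Their equation counts forests of plane trees in which every subtree has positive \emph{excess}, the excess being the number of leaves minus $m$ times the number of inner vertices.

Our system has a similar reading. It says that $H=1/(1-zA)$, and that $zA-z$ consists of the terms of $tz^{-m}H$ of degree at least $2$ in $z$. So $H$ counts, by inner vertices and total excess, the plane forests in which every subtree rooted at an inner vertex has excess at least $2$. In particular, \eqref{eq:formula} is the number of such trees with $n$ inner vertices and $mn+2$ leaves. Is there a proof of this by a cycle lemma?

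\subsection{Other refinements}
Bousquet-M\'elou and Chapoton also determine the distribution of the final descent of the upper path~\cite[Thm.~4.1]{BMC}. Our proof does not use this statistic, and we have not tried to recover its distribution. Nor have we addressed the finer conjecture that Biane and Fang propose in~\cite[Sec.~4]{BF}. Finally, our proof of Theorem~\ref{thm:asc} compares two recursions, and it would be interesting to turn it into a direct bijection.

\end{document}
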